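\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ep}{\varepsilon}

\title{\bf Convergence of the level set method\\ with velocity extension and reinitialization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent In computations, the level set equation is solved in a band of a few cells around the interface, with an extended velocity, ENO or WENO differences, and frequent reinitialization. The resulting algorithm is not monotone, and the existing analysis of velocity extension and reinitialization mostly concerns the underlying PDEs. We prove that the fully discrete algorithm converges in two and three dimensions, globally in time and through topological changes. The result holds for every Lipschitz first-order law of motion, convex or not, for ENO differences of any order and for fifth-order WENO differences. It assumes first-order reinitialization with a sign function bounded away from zero, and a time step $\tau$ with $h^2\ll\tau\ll h$, where $h$ is the mesh size. We also prove that the algorithm, coupled with a ghost fluid solver, converges to the weak solution of the two-phase Stefan problem. The key is that reinitialization flattens the numerical solution on one side of any point where it touches a smooth barrier for long enough, and that ENO and WENO differences have the correct sign at such points. With the usual smoothed sign function, we show that an ENO scheme can fail to converge, while first-order schemes converge with the rate $h^{1/2}$ in a band of suitable width.
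\end{abstract}

\section{Introduction}

Let $\Sigma(t)\subset\R^d$, $d\in\{2,3\}$, be a moving interface between two phases $\Omega^\pm(t)$. The level set method \cite{OSe} writes $\Omega^\pm(t)=\{\pm f(t,\cdot)>0\}$ and $\Sigma(t)=\{f(t,\cdot)=0\}$, where $f$ is the viscosity solution of
\begin{align}\label{HJ}
\p_tf+H(t,x,\nabla f)=0,\qquad f(0,\cdot)=f^0,
\end{align}
and $H(t,x,p)$ is positively $1$-homogeneous in $p$. The choice $H=v(t,x)\cdot p$ describes a material interface in a two-phase flow, and $H=-V(t,x)|p|$ an interface with normal speed $V$. The description remains meaningful when corners form and when components merge or vanish.

Level set codes rarely discretize \eqref{HJ} as it stands. The gradient of $f$ deteriorates in time, only a neighborhood of $\Sigma(t)$ is of interest, and in a free boundary problem the speed is defined on $\Sigma(t)$ alone. Three devices are therefore used: {\it velocity extension, reinitialization} and {\it restriction to a narrow band}.

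Velocity extension \cite{ZCMO,AS2} replaces the velocity at $x$ by its value at the closest point of $\Sigma(t)$. Bothe and Soga \cite{BoS} justified this at the PDE level: {\it for a $C^2$ material interface, the equation
\begin{align}\label{VE}
\p_t\phi+v(t,x-\phi\nabla\phi)\cdot\nabla\phi=0
\end{align}
is solved by the signed distance function in a time-global tubular neighborhood of the interface, and a regularized version has a global viscosity solution that agrees with it near the interface.} Related modifications of the transport equation are studied in \cite{BFS}.

Reinitialization \cite{SSO} interrupts the evolution in order to take some steps, in an artificial time $s$, of
\begin{align}\label{RI}
\p_s\psi={\rm sign}(\psi)(1-|\nabla\psi|).
\end{align}
Hamamuki and Ntovoris \cite{HN} justified this, again at the PDE level: {\it fast alternation of \eqref{HJ} with a version of \eqref{RI} leads to an equation whose solutions tend to the signed distance function as the weight of \eqref{RI} grows.} The exact flow of \eqref{RI} does not move the interface. A discrete step does \cite{RS}, and a computation contains at least of order $1/h$ such steps, where $h$ is the mesh size.

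The narrow band technique \cite{AS1} updates the level set function only near the interface. The widely used local level set method of Peng, Merriman, Osher, Zhao and Kang \cite{PMOZK} combines all three devices in a band of a fixed number of cells, with the ENO or WENO differences of \cite{OSh,JP}. Its use rests on the following expectation.
\medskip

\noindent{\bf Claim 1.} {\it The interface computed by the narrow band method with velocity extension, reinitialization and ENO or WENO differences converges to $\Sigma(t)$ as $h\to0$, also after singularities have formed.}
\medskip

We know of no earlier proof of Claim 1, even for first-order differences. The classical theory \cite{CL,BS1} requires a monotone scheme that is consistent with \eqref{HJ}. The present algorithm is not monotone, and its solution does not approximate $f$. Convergence of nonmonotone schemes to nonsmooth solutions is known for certain one-dimensional convex problems and for schemes that are filtered so as to stay close to a monotone one \cite{LS,ObS}; see \cite{BaC} for a recent approach by local comparison, with an application to a one-dimensional semi-Lagrangian CWENO scheme. Olshanskii, Reusken and Schwering \cite{ORS} note the lack of error estimates for narrow band methods with reinitialization, and analyze a finite element method that avoids it. The closest result is due to Chambolle, De Gennaro and Morini \cite{CDM}, who prove convergence to mean curvature flow for a fully discrete diffusion step followed by a specially constructed redistancing operator.

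The purpose of this paper is to prove Claim 1 when \eqref{RI} is discretized by the first-order Godunov scheme, the discrete sign function is bounded away from zero, and the time step satisfies $h^2\ll\tau\ll h$ (Theorem \ref{T1}). Neither regularity of the interface nor convexity of $H$ is needed. We then treat a problem of the kind for which velocity extension is indispensable. Coupled with a ghost fluid solver for the temperature, the algorithm converges to the weak solution of the two-phase Stefan problem (Theorem \ref{T2}). Sharp interface level set methods for this problem go back to \cite{CMOS}, and we know of no previous convergence proof for one of them past singularities. Finally, we show that the condition on the sign function cannot be dropped for ENO differences (Proposition \ref{P3}). For first-order differences it can, and we obtain an error estimate under the usual CFL condition (Theorem \ref{T4}).

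Reinitialization is usually regarded as a source of error. In our proof it is the reason for convergence. As in the geometric approach of Barles and Souganidis \cite{BS2}, we compare the numerical interface with smooth barriers. At a point of first contact, a high-order scheme may move the interface the wrong way, so the usual argument fails. We therefore magnify the past of this point to the scale of the grid. The limit is an ancient solution of the reinitialization scheme that touches an affine function from above. A strong maximum principle shows that, at most of the points which influence the contact, the two coincide on half of the stencil in every coordinate direction. At such points ENO differences behave like monotone ones, because of the sign property of Fjordholm, Mishra and Tadmor \cite{FMT}, and WENO differences do so by a direct computation. To measure influence we use the classical interpretation of an upwind scheme as a Markov chain \cite{KD}. In $J$ steps the exceptional points cause a loss of order $\sqrt J$, while the strictness of the barrier yields a gain of order $J$.

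\section{Main results}

We first describe the algorithm. The grid is a translate of $h\Z^d$, and the neighbors of a node $x$ are $x\pm he_k$, $1\le k\le d$. We write $a_\pm=\max\{\pm a,0\}$ and $[a]_M=\max\{-M,\min\{a,M\}\}$. Let $\nabla_h^-\psi$ and $\nabla_h^+\psi$ be the vectors of backward and forward difference quotients. For $a,a'\in\R^d$, set
\begin{align*}
g^+(a,a')=\Big(\sum_{k}\max\{a_k,-a_k',0\}^2\Big)^{1/2},\qquad g^-(a,a')=g^+(-a,-a'),
\end{align*}
and $G^\pm\psi=g^\pm(\nabla_h^-\psi,\nabla_h^+\psi)$. One step of the Godunov scheme for \eqref{RI}, called a {\it sweep}, is
\begin{align*}
S_s\psi(x)=\psi(x)+hs(x)\big(1-G^\pm\psi(x)\big)\qquad\mbox{if }\pm s(x)\ge0 .
\end{align*}
Here $hs(x)$ is the artificial time step multiplied by the discrete sign function. We fix $\theta_1<1/\sqrt d$. For a frozen coefficient with $|s|\le\theta_1$, the map $S_s$ preserves order and commutes with the addition of constants.

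Let $Kh$ be the half-width of the band, $\tau$ the time step and $m\ge1$ the number of sweeps per time step. It is convenient to let $n$ count sweeps. Thus we put $t_n=\tau\lceil n/m\rceil$ and $\tau_n=t_{n+1}-t_n\in\{0,\tau\}$. The algorithm is
\begin{align}\label{scheme}
\phi^0=[f^0]_{Kh},\qquad \tilde\phi^n=\phi^n+\tau_nR^n,\qquad \phi^{n+1}=\big[S_{s^n}\tilde\phi^n\big]_{Kh},
\end{align}
where $s^n$ is any grid function with $s^n\tilde\phi^n\ge0$ and $|s^n|\le\theta_1$. For \eqref{HJ}, the increment is
\begin{align}\label{RH}
R^n(x)=-\hat H^n_x\big(D^-\phi^n(x),D^+\phi^n(x)\big),
\end{align}
with a numerical Hamiltonian $\hat H^n_x$ and left- and right-biased approximate gradients $D^-$, $D^+$. Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $f^0$ is bounded and $1$-Lipschitz; $H$ is positively $1$-homogeneous in $p$, and
$$|H(t,x,p)-H(t',x',p')|\le L(|t-t'|+|x-x'|)|p|+L|p-p'|.$$
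\item[(H2)] $\hat H^n_x(a,a')$ is nondecreasing in each $a_k$, nonincreasing in each $a_k'$, $L$-Lipschitz in each of these variables, and zero at the origin. Moreover, $\hat H^n_x(p,p)-H(t_n,x,p)\to0$ as $h\to0$, uniformly for $|p|\le1$ and for all $(n,x)$ with $|\phi^n(x)|\le2h$.
\item[(H3)] There is $r\ge1$ such that $D_k^\pm\phi(x)=\mathcal D_h^\pm(u_{-r},\dots,u_r)$ with $u_i=\phi(x+ihe_k)/h$, where $\mathcal D^\pm_h$ are bounded on bounded sets, uniformly in $h$. If $u^h\to u$ as $h\to0$, and if $u$ coincides on $\{0,\dots,r\}$ or on $\{-r,\dots,0\}$ with an affine function $\ell$ of slope $a$, then
\begin{align*}
u\ge\ell\ &\Longrightarrow\ \limsup\mathcal D_h^-(u^h)\le a\le\liminf\mathcal D_h^+(u^h),\\
u\le\ell\ &\Longrightarrow\ \limsup\mathcal D_h^+(u^h)\le a\le\liminf\mathcal D_h^-(u^h).
\end{align*}
\item[(H4)] $K>r+1$, $m$ and $\theta_0>0$ are independent of $h$; $|s^n|\ge\theta_0$ everywhere; $\tau/h\to0$ and $h^2/\tau\to0$ as $h\to0$.
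\end{itemize}
We comment on these hypotheses. In (H2), $\hat H^n_x$ may depend on the computed solution in any way. The basic example is
$$\hat H^n_x(a,a')=\sum_k\big((\tilde v_k)_+a_k-(\tilde v_k)_-a_k'\big),\qquad \tilde v=v\big(t_n,x-\phi^n(x)\nu\big),$$
with any approximate unit gradient $\nu$, which discretizes \eqref{VE}. One may equally take for $\tilde v$ an average of values of $v$ within distance $o(1)$ of $x$, replace $v$ by a uniformly convergent approximation, and cut off the velocity near the edge of the band. In (H4), the sharp sign function of \eqref{RI} is admissible, with ${\rm sign}(0)=1$, and so is any smoothed sign function whose modulus is raised to an arbitrarily small fixed floor. The range of $\tau$ contains the scaling $\tau\sim h^{3/2}$ that is customary for capillary flows \cite{BKZ}. Hypothesis (H3) is satisfied by the standard differences, whose definitions are recalled in the Appendix.

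\begin{Lemma}\label{L1}
{\rm(H3)} holds for first-order differences $(r=1)$, minmod differences $(r=2)$, ENO differences of any order $r$, and fifth-order WENO differences $(r=3)$ whose regularization parameter tends to $0$ with $h$.
\end{Lemma}
\begin{proof}
This is verified in the Appendix.
\end{proof}

\begin{Thm}[justification of Claim 1]\label{T1}
Suppose {\rm(H1)--(H4)}. Let $f$ be the viscosity solution of \eqref{HJ}, and let $\phi^n$ be given by \eqref{scheme} and \eqref{RH}. Then for every compact set $\mathcal K\subset\{(t,x)\in[0,\infty)\times\R^d\,|\,f(t,x)\neq0\}$ there is $h_0>0$ such that
$${\rm sign}\,\phi^n(x)={\rm sign}\,f(t_n,x)\qquad\mbox{whenever $h<h_0$ and $(t_n,x)\in\mathcal K$.}$$
\end{Thm}
\noindent Consequently, the nodes at which $\phi^n$ changes sign can accumulate only on $\{f=0\}$. They converge to $\Sigma(t)$ in the sense of Kuratowski at every time at which $\Sigma(t)$ is the boundary of both phases. This includes the material interfaces of \cite{BoS}.

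We turn to the two-phase Stefan problem. The temperature $u$ is positive in the liquid $\Omega^+(t)$, negative in the solid $\Omega^-(t)$, and solves the heat equation in both. The liquid advances with normal speed $|\nabla u_+|-|\nabla u_-|$. The weak formulation is
\begin{align}\label{ST}
\p_t(u+\chi)=\Delta u\ \mbox{ in }(0,\infty)\times\R^d,\qquad 1_{\{u>0\}}\le\chi\le1_{\{u\ge0\}},\qquad u(0,\cdot)=u^0 .
\end{align}
We take $m=1$ and compute a grid function $u^n$ together with $\phi^n$, starting from the nodal values of $u^0$. Let $\Pi_h$ denote multilinear interpolation. At nodes with $|\phi^n(x)|\le2h$, set
\begin{align}\label{V}
V^n(x)=\Big[\frac1{3h}\Big(\max_{|z-x|\le3h-\phi^n(x)}\Pi_h(u^n_+)(z)-\max_{|z-x|\le3h+\phi^n(x)}\Pi_h(u^n_-)(z)\Big)\Big]_{M_h},
\end{align}
and set $V^n=0$ elsewhere. The cap $M_h$ is any number with $M_h\to\infty$ and $M_h\tau/h\to0$. Formula \eqref{V} is a version of the normal probe technique \cite{UMS} in which the probes follow the steepest change of temperature. It includes the velocity extension: for a planar front, both maxima are attained on the normal line through $x$, at distance $3h$ from the front. We obtain $\phi^{n+1}$ from \eqref{scheme} with
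\begin{align}\label{RS}
R^n=V^n_+\,g^-(D^-\phi^n,D^+\phi^n)-V^n_-\,g^+(D^-\phi^n,D^+\phi^n).
\end{align}
Then $u^{n+1}=u_+^{n+1}-u_-^{n+1}$ is given by the ghost fluid method of \cite{GFCK}. Namely, $u_\pm^{n+1}$ vanishes outside $\{\pm\phi^{n+1}>0\}$, and on this set it is the bounded solution of
\begin{align}\label{GF}
\frac{u_\pm^{n+1}(x)-u_\pm^n(x)}\tau=\frac1{h^2}\sum_{|x'-x|=h}\big(\hat u_\pm(x')-u_\pm^{n+1}(x)\big).
\end{align}
Here $\hat u_\pm(x')=u_\pm^{n+1}(x')$ if $\pm\phi^{n+1}(x')>0$. Otherwise $\hat u_\pm(x')$ is the ghost value $u_\pm^{n+1}(x)\phi^{n+1}(x')/\phi^{n+1}(x)$. By diagonal dominance, \eqref{GF} is uniquely solvable and $0\le u^{n+1}_\pm\le\sup|u^0|$.

\begin{Thm}\label{T2}
Suppose {\rm(H3)} and {\rm(H4)} with $m=1$. Let $u^0$ be continuous and equal to $-1$ outside a ball, and let $\{u^0=0\}$ have measure zero. Let $f^0$ be continuous with ${\rm sign}\,f^0={\rm sign}\,u^0$. Then the temperatures computed by \eqref{scheme} and \eqref{V}--\eqref{GF} converge to the weak solution $u$ of \eqref{ST}, locally uniformly in $[0,\infty)\times\R^d$. In particular, on every compact subset of $\{u\ne0\}$, $\phi^n$ has the sign of $u$ for all small $h$.
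\end{Thm}

High-order schemes have been observed to select wrong solutions of nonconvex problems \cite{KPP}. The next proposition shows that reinitialization with the common smoothed sign function does not prevent this.

\begin{Prop}\label{P3}
Theorem \ref{T1} is false for minmod differences if the condition $|s^n|\ge\theta_0$ is replaced by $s^n=\theta\tilde\phi^n/((\tilde\phi^n)^2+h^2)^{1/2}$ with $0\le\theta\le1/(4K)$.
\end{Prop}
\begin{proof}
Take the grid $h\Z^2+(h/2,h/2)$ and
$$f^0(x)=\min\{|x|-1,1\},\qquad H(p)=2\min\{|p_1|,|p_2|\}-\max\{|p_1|,|p_2|\}.$$
Since $H(\pm e_1)=-1$, comparison gives $f\ge\min\{|x_1|-1+t,1\}$. Thus $f>0$ everywhere for $t>1$. Let $\hat H(a,a')$ be the Godunov Hamiltonian ${\rm ext}_{p_1}{\rm ext}_{p_2}H$ of \cite{OSh}, averaged over the two orders of the variables. Here ${\rm ext}_{p_k}$ is the minimum over $[a_k,a_k']$ if $a_k\le a_k'$, and the maximum over $[a_k',a_k]$ otherwise. Then (H2) holds, and every $\phi^n$ has the symmetries of the square.

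At $x=(h/2,h/2)$, let $a$ be the common value of the two forward difference quotients of $\phi^n$. By symmetry $D_k^-\phi^n(x)=a/2$, and $D_k^+\phi^n(x)$ lies between $a/2$ and $a$. Since $H\ge0$ when $p_1$ and $p_2$ lie between $a/2$ and $a$, we have $\tilde\phi^n(x)\le\phi^n(x)$. For small $h$ we also have $G^-\tilde\phi^n<4K$, so that a sweep cannot remove a negative sign. Hence $\phi^n(x)<0$ for all $n$.
\end{proof}

For first-order differences, (H4) is not needed at all.

\begin{Thm}\label{T4}
Suppose {\rm(H1)} and the first sentence of {\rm(H2)}. Let $D^\pm=\nabla_h^\pm$ and $2dL\tau\le h$. Let $m$ and $K\ge1$ be arbitrary, put $\ep=Kh$, and suppose that $|\hat H_x^n(p,p)-H(t_n,x,p)|\le L\ep|p|$ at all nodes. Let $N$ be the number of sweeps with $s^n\not\equiv0$ up to time $T$. Then there is $C=C(d,L,T)$ such that, for $h\le1/C$ and $t_n\le T$,
$$\pm f(t_n,x)\ge C\Big(\ep+\frac{h+Nh^2}\ep\Big)\quad\Longrightarrow\quad\pm\phi^n(x)>0 .$$
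\end{Thm}
\noindent With $\ep=h^{1/2}$ and $N=O(1/h)$, this is the rate $h^{1/2}$ that is known for monotone schemes without extension, reinitialization or truncation \cite{CL}.

\section{Proof of main results}

Theorems \ref{T1} and \ref{T2} are both deduced from a barrier principle, which we prove first. Below, $C$ denotes constants independent of $h$, and $h$ is always taken small enough.

\subsection{A barrier principle}

In this subsection, $\phi^n$ solves \eqref{scheme} under (H4), with arbitrary increments satisfying $\tau\sup_{n,x}|R^n(x)|=o(h)$. Put $\kappa=r+1$, so that $2\le\kappa<K$. A sweep with $s\ge\theta_0$ raises a constant by at least $\theta_0h$. Therefore
\begin{align}\label{sat}
\phi^n\ge\kappa h\mbox{ at $x$ and its neighbors}\quad\Longrightarrow\quad\phi^{n+1}(x)\ge\kappa h .
\end{align}
A {\it region} is a set $Q=O\cap\{0\le t\le T\}$ with $O\subset\R^{1+d}$ bounded and open, and $\p'Q=\bar Q\setminus Q$. Let $b$ be continuous near $\bar Q$. We assume that near $\{b=0\}$ the derivatives $\p_tb$, $\nabla b$, $\nabla^2b$ are continuous and $|\nabla b|=1$. Write $b^n=b(t_n,\cdot)$ and consider the property
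$$({\rm A}_n)\qquad\phi^{n'}(x)\ge\min\{b^{n'}(x),\kappa h\}\quad\mbox{for all $n'\le n$ with }(t_{n'},x)\in Q .$$

\noindent{\bf Definition.} {\it Let $(n,x)$ depend on $h$, along a sequence $h\to0$. We call $(n,x)$ a flat contact at $z\in Q$ if
\begin{itemize}
\item $(t_n,x)\to z$ and $({\rm A}_n)$ holds;
\item $\phi^n(x+hy)/h\to\Phi(y)$ and $b^n(x+hy)/h\to\ell(y)$ for $y\in\Z^d$, with $|\ell(0)|\le1$;
\item for each $k$, $\Phi=\ell$ on $\{ie_k\,|\,0\le i\le r\}$ or on $\{-ie_k\,|\,0\le i\le r\}$.
\end{itemize}}
\noindent At a flat contact, $\ell$ is affine with gradient $\nabla b(z)$, and $({\rm A}_n)$ gives $\Phi(ie_k)\ge\ell(ie_k)$ for $|i|\le r$. Hence (H3) yields
\begin{align}\label{flat}
\limsup D_k^-\phi^n(x)\le\p_{x_k}b(z)\le\liminf D_k^+\phi^n(x).
\end{align}

\begin{Prop}\label{BP}
Suppose that there are $M,\delta>0$ such that the following hold.
\begin{itemize}
\item[\rm(B1)] For small $h$, $\phi^n\ge\kappa h$ on a fixed neighborhood of $\p'Q\cap\{b\ge0\}$, and $\phi^0\ge\kappa h$ on a fixed neighborhood of $\bar Q\cap\{t=0,\ b\ge0\}$.
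\item[\rm(B2)] For small $h$, $R^n(x)\ge-M$ whenever $({\rm A}_n)$ holds, $(t_n,x)\in Q$ and $b^n(x)\ge-(K+2)h$.
\item[\rm(B3)] $\liminf R^n(x)\ge\p_tb(z)+\delta$ for every flat contact $(n,x)$ at any $z\in Q$.
\end{itemize}
Then, for small $h$, $({\rm A}_n)$ holds for all $n$.
\end{Prop}

\begin{proof}
Suppose that the assertion fails along a sequence $h\to0$. We pass to subsequences without further notice.
\medskip

{\bf Step 1.} {\it Blow-up at the first violation.} Let $n_*$ be the first index for which $({\rm A}_{n_*})$ fails, let $x_*$ be a node at which it fails, and let $(t_{n_*},x_*)\to z_*$. We have $b^{n_*}(x_*)>-Kh$, so $b(z_*)\ge0$. By (B1) and \eqref{sat}, $z_*\in Q$ and $n_*\to\infty$.

Put $n=n_*-1$ for the moment. By \eqref{sat}, $b^n<\kappa h$ at $x_*$ or at one of its neighbors. Hence $b(z_*)=0$ and $\mu:=(b^n(x_*)-\kappa h)_+\le h$. For $B=\min\{b^n,\kappa h\}$ we claim that
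$$S_{s^n}B(x_*)\ge B(x_*)+\theta_0\mu-Ch^2 .$$
If $b^n(x_*)\le(\kappa-1)h$, this follows from $G^\pm b^n=1+O(h)$. Otherwise $\tilde\phi^n(x_*)>0$, so $s^n(x_*)\ge\theta_0$, and it follows from $G^+B(x_*)\le(G^+b^n(x_*)-\mu/h)_+$. By (B2), $\tilde\phi^n\ge B-M\tau$ at $x_*$ and its neighbors. Thus $\phi^{n_*}(x_*)\ge B(x_*)+\theta_0\mu-C\tau$. Since $\phi^{n_*}(x_*)<\kappa h$, we find $\mu\le C\tau$ and
\begin{align}\label{first}
b^{n_*}(x_*)-C\tau\le\phi^{n_*}(x_*)<\min\{b^{n_*}(x_*),\kappa h\}.
\end{align}

From now on, $n=n_*+j$ and $x=x_*+hy$, with $j\le0$ and $y\in\Z^d$. By a diagonal argument, we may assume that for all $j$ and $y$,
\begin{gather*}
\frac{\phi^n(x)}h\to\Phi^j(y),\qquad\frac{b^n(x)}h\to\ell(y)=\ell(0)+p\cdot y,\qquad s^n(x)\to\sigma^j(y),\\
\frac{\tau_n}\tau\to\iota_j\in\{0,1\},\qquad\frac{\phi^n(x)-b^n(x)}\tau\to w^j(y),\qquad R^n(x)-\p_tb(z_*)\to\rho^j(y),
\end{gather*}
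where the last two limits may be infinite. Here $|p|=1$ and $\Phi^0(0)=\ell(0)\in[-K,\kappa]$. With $S$ and $G^\pm$ now taken on the unit grid, we have
$$\Phi^{j+1}=[S_{\sigma^j}\Phi^j]_K,\qquad\Phi^j\ge\min\{\ell,\kappa\},\qquad\sigma^j\Phi^j\ge0,\qquad\theta_0\le|\sigma^j|\le\theta_1 .$$
After reflecting coordinates, we may assume $p_k\ge0$ for all $k$. Set $I=\{k\,|\,p_k>0\}$ and $\bar p=\max_kp_k$.
\medskip

{\bf Step 2.} {\it Propagation of contact.} Define
$$\Gamma^j=\Phi^j-\ell,\qquad E_j=\{y\,|\,\ell(y)\le\kappa,\ \Gamma^j(y)=0\},$$
so that $0\in E_0$. Let $\mathcal E=\{e_1,\dots,e_d\}\cup\{-e_k\,|\,k\notin I\}$ be the set of coordinate directions in which $\ell$ does not decrease. We prove three statements.
\begin{itemize}
\item[(a)] $E_{j+1}\subset E_j$. If $y\in E_{j+1}$ and $\sigma^j(y)>0$, then $y-e_k\in E_j$ for all $k\in I$. If $y\in E_{j+1}$ and $\sigma^j(y)<0$, then $y+e\in E_j$ for all $e\in\mathcal E$.
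\item[(b)] If $y\in E_{j+3}$, $e\in\mathcal E$ and $\ell(y+e)\le\kappa$, then $y+e\in E_j$.
\item[(c)] If $-\bar p<\ell(y)\le\kappa$, then $y\in E_{-3|y|_1-4}$.
\end{itemize}

To prove (a), let $y\in E_{j+1}$. Since $\ell(y)<K$, we have $\ell(y)\ge S_{\sigma^j}\Phi^j(y)$. Write $G=(\sum a_k^2)^{1/2}$ for the quantity $G^\pm\Phi^j(y)$ in this sweep, where $a_k\ge0$ is the $k$-th maximum in the definition of $g^\pm$. If $\sigma^j(y)>0$, then $a_k\le p_k+\Gamma^j(y)$. If $\sigma^j(y)<0$, then $\ell(y)\le0$, so $\Gamma^j\ge0$ at all neighbors, and $a_k\ge p_k-\Gamma^j(y)$. In both cases
$$0\ge\Gamma^j(y)+\sigma^j(y)(1-G)\ge(1-\theta_1\sqrt d)\,\Gamma^j(y)\ge0.$$
Hence $\Gamma^j(y)=0$, $G=1$, and $a_k=p_k$ for all $k$. In the first case this forces $\Gamma^j(y-e_k)=0$ for $k\in I$. In the second case it forces $\Gamma^j(y+e)=0$ for $e\in\mathcal E$.

To prove (b), fix $e$. Let $A$ be the supremum of $\Gamma^j(y+e)\exp(-\ell(y))$ over all pairs $(j,y)$ as in (b). It is finite, because $|\Phi^j|\le K$ and $|\ell(y)|\le K$. Consider one such pair. If $\sigma^{j+2}(y)<0$, then $\Gamma^j(y+e)=0$ by (a). So let $\sigma^{j+2}(y)>0$. Then $\ell(y)\ge0$, and $y$ and $y-e_k$ belong to $E_{j+2}$ for $k\in I$. If $\ell(y+e)=0$, then $\ell<0$ at $y-e_k$ and at $y-e_k+e$. In this case (a) gives $y-e_k+e\in E_{j+1}$ and then $y+e\in E_j$. If $\ell(y+e)>0$, then $\sigma:=\sigma^{j-1}(y+e)>0$, and the inequality $G\ge\sum p_ka_k$ gives
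\begin{align*}
\Gamma^j(y+e)&\le\Big(1-\sigma\sum_{k\in I}p_k\Big)\Gamma^{j-1}(y+e)+\sigma\sum_{k\in I}p_k\Gamma^{j-1}(y-e_k+e)\\
&\le A\exp(\ell(y))\Big(1-\sigma\sum_{k\in I}p_k\big(1-\exp(-p_k)\big)\Big)\le A\exp(\ell(y))\Big(1-\frac{\theta_0}2\Big).
\end{align*}
Thus $A\le(1-\theta_0/2)A$, and $A=0$.

To prove (c), assume first that $\ell(y)>0$. A shortest lattice path from $0$ to $y$ consists of descending steps $-e_k$, $k\in I$, and of steps in $\mathcal E$. Order them as follows: take a descending step if $\ell>0$ at the current node and such a step is left, and a step in $\mathcal E$ otherwise. This is possible because $\ell(y)>0$, and the path stays in $\{\ell\le\kappa\}$. Applying (a) to the descending steps and (b) to the others, we get $y\in E_{-3|y|_1}$. If $-\bar p<\ell(y)\le0$, we apply this to $y+e_k$ with $p_k=\bar p$, and use (a) once more.
\medskip

{\bf Step 3.} {\it A Markov chain that mostly meets flat contacts.} For $j<0$, define transition probabilities by
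$$\pi_j\big(y,\,y-{\rm sign}(\sigma^j(y))e_k\big)=|\sigma^j(y)|p_k,\qquad\pi_j(y,y)=1-|\sigma^j(y)|\sum_kp_k .$$
Let $Y_0=0$, and let $Y_i$ be drawn from $\pi_{-i}(Y_{i-1},\cdot)$. By (a), $Y_i\in E_{-i}$. Call $i\ge1$ {\it good} if $|\ell(Y_i)|\le\bar p$ and $Y_i+le_k\in E_{-i}$ for all $k$ and $0\le l\le r$. For a good index, $(n_*-i,x_*+hY_i)$ is a flat contact at $z_*$. We claim that
\begin{align}\label{bad}
\E\,\#\{1\le i\le J\,|\,i\mbox{ is not good}\}\le C\sqrt J\qquad(\forall\,J\ge1).
\end{align}
The chain cannot leave the layer $\{|\ell|\le\bar p\}$. Outside the layer, $|\ell(Y_i)|$ never increases, and its conditional expectation decreases by at least $\theta_0$ in each step. So the expected time spent outside is at most $K/\theta_0$. Next, the conditional expectation of $Y_i-Y_{i-1}$ is parallel to $p$. The component of $Y_i$ orthogonal to $p$ is therefore a martingale with increments of length at most $1$, while $|p\cdot Y_i|\le2K$. By Doob's inequality, $\Lambda:=\max_{i\le J}|Y_i|$ satisfies $\E\Lambda\le2K+2\sqrt J$.

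It remains to show that at most $C(1+\Lambda)$ of the indices $i\le J$ spent in the layer are not good. If all $p_k$ are positive, then $-\bar p<\ell(Y_i+le_k)\le\kappa$ for $1\le l\le r$. By (c), such an index is good as soon as $i\ge C(1+\Lambda)$. If some $p_k$ vanishes, then $I$ has at most two elements, because $d\le3$. The chain moves only in the directions from $I$, so it visits at most $C(1+\Lambda)$ different nodes of the layer. By (b), every visit to such a node that occurs at least $3r$ steps after the first visit is good. This proves \eqref{bad}.
\medskip

{\bf Step 4.} {\it A linear inequality at the scale $\tau$.} Every node that the chain can visit satisfies $\ell(y)<\kappa$ or $y=0$. For $j<0$, property $({\rm A}_{n_*-1})$, \eqref{first} and (B2) give
\begin{align}\label{low}
w^j(y)\ge0\ \mbox{ if }\ell(y)<\kappa,\qquad w^j(0)\ge-C|j|,\qquad\rho^j(y)\ge-C\ \mbox{ if }\ell(y)\ge-K-1.
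\end{align}
Let $y\in E_{j+1}$ with $\ell(y)<\kappa$ or $y=0$. With the convention $0\cdot\infty=0$, we claim that
\begin{align}\label{lin}
w^{j+1}(y)\ge\sum_{y'}\pi_j(y,y')\big(w^j(y')+\iota_j\rho^j(y')\big).
\end{align}
We may assume $w^{j+1}(y)<\infty$, and in the rest of this step constants may depend on $j$. Put $\lambda=\tau/h$, $q=\nabla b^{n+1}(x)$ and
$$\tilde w(y')=\tau^{-1}(\tilde\phi^n-b^{n+1})(x_*+hy').$$
Then $|q|=1$, $q\to p$ and $h/\lambda\to0$. At the nodes with $\pi_j(y,y')>0$, $\tilde w(y')$ tends to $w^j(y')+\iota_j\rho^j(y')$. Write $G^\pm\tilde\phi^n(x)=G=(\sum a_k^2)^{1/2}$ as before. The upper truncation is inactive at $x$, so
\begin{align}\label{step}
\tau^{-1}(\phi^{n+1}-b^{n+1})(x)\ge\tilde w(y)+s^n(x)\frac{1-G}\lambda .
\end{align}

{\bf Case 1:} $\sigma^j(y)<0$. Then $\ell(y)\le0$, and $\tilde w\ge-C$ at $y$ and its neighbors. We have
$$G\ge\sum_k|q_k|a_k\ge1+\lambda\sum_k|q_k|\big(\tilde w(y+{\rm sign}(q_k)e_k)-\tilde w(y)\big)-Ch .$$
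Inserted in \eqref{step}, this bounds the left-hand side from below by a convex combination of values of $\tilde w$, up to $o(1)$. The weights tend to $\pi_j(y,\cdot)$, and \eqref{lin} follows.

{\bf Case 2:} $\sigma^j(y)>0$. We have $b^{n+1}(x)\le\kappa h+C\tau$, and $\tilde\phi^n\ge\min\{b^{n+1},\kappa h\}-C\tau$ at $x$ and its neighbors. Hence $\tilde w(y)\ge-C$ and $a_k\le|q_k|+\lambda(\tilde w(y)+C)$. Since $\theta_1\sqrt d<1$, \eqref{step} shows that $\tilde w(y)$ is bounded. Thus $a_k\le|q_k|+C\lambda$. We now use
$$\frac{G-1}\lambda\le\frac{G^2-1}{2\lambda}=\sum_k\frac{a_k+|q_k|}2\cdot\frac{a_k-|q_k|}\lambda .$$
For $k\notin I$, the $k$-th term is at most $o(1)$. For $k\in I$, (a) shows that $a_k\to p_k$ and that $a_k$ is the backward difference quotient. So $(a_k-q_k)/\lambda=\tilde w(y)-\tilde w(y-e_k)+o(1)$, and \eqref{lin} follows again from \eqref{step}.
\medskip

{\bf Step 5.} {\it The contradiction.} By \eqref{first}, $w^0(0)\le0$. Iterating \eqref{lin}, we obtain
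$$0\ge\E\,w^{-J}(Y_J)+\E\sum_{i=1}^J\iota_{-i}\,\rho^{-i}(Y_i).$$
We have $\ell(Y_J)<\kappa$ unless the chain has never moved, which has probability at most $(1-\theta_0)^J$. At a good index, $\rho^{-i}(Y_i)\ge\delta$ by (B3). Using \eqref{bad} and \eqref{low}, we arrive at
$$0\ge-CJ(1-\theta_0)^J+\delta\lfloor J/m\rfloor-C\sqrt J,$$
with $C$ independent of $J$. This is false for large $J$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

We use two standard facts on \eqref{HJ}: the comparison principle for bounded semicontinuous sub- and supersolutions, and the invariance of these notions under continuous nondecreasing changes of the dependent variable \cite{BCD,Giga}.

Since $|\phi^n|\le Kh$, the increments \eqref{RH} are bounded, and (B2) holds. At a flat contact $|\phi^n(x)|\le2h$, so (H2) and \eqref{flat} give $\liminf R^n(x)\ge-H(z,\nabla b(z))$. Hence (B3) holds whenever
\begin{align}\label{strict}
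\p_tb+H(t,x,\nabla b)<0\quad\mbox{on }\bar Q\cap\{b=0\}.
\end{align}
Let $P$ be the set of points of $[0,\infty)\times\R^d$ having a neighborhood on which $\phi^n\ge\kappa h$ for all small $h$. This set is relatively open.

We first apply Proposition \ref{BP} to the shrinking ball $b=\varrho-|x-x_0|-(L+1)(t-t')$. If $\{t'\}\times\bar B_\varrho(x_0)\subset P$, or if $t'=0$ and $f^0>0$ on $\bar B_\varrho(x_0)$, we obtain
\begin{align}\label{ball}
(t,x_0)\in P\quad\mbox{for }t'\le t<t'+\frac\varrho{2(L+1)} .
\end{align}
In particular, $\{0\}\times\{f^0>0\}\subset P$.

We claim that $1_P$ is a viscosity supersolution. Otherwise there is a smooth $\zeta$ such that $1_P-\zeta$ has a strict local minimum at some $z_0=(t_0',x_0)$ with $t_0'>0$, and $\p_t\zeta+H(t,x,\nabla\zeta)<0$ at $z_0$. Since $P$ is open, $z_0\notin P$. With the normalization $\zeta(z_0)=0$, we have $\{\zeta\ge0\}\setminus\{z_0\}\subset P$ near $z_0$.

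If $\nabla\zeta(z_0)=0$, then $\p_t\zeta(z_0)<0$. So $P$ contains $\{t_0'-\eta\}\times\bar B_{c\sqrt\eta}(x_0)$ for some $c>0$ and all small $\eta>0$, and \eqref{ball} gives $z_0\in P$. If $\nabla\zeta(z_0)\ne0$, let $b_0(t,\cdot)$ be the signed distance to $\{\zeta(t,\cdot)=0\}$, with the sign of $\zeta$. On the closure of a small space-time ball $Q$ around $z_0$, it is smooth and satisfies $\p_tb_0+H(t,x,\nabla b_0)<0$. For small $\eta>0$, the compact set $\p Q\cap\{b_0\ge-\eta\}$ lies in $P$. Thus $b=b_0+\eta$ satisfies (B1) and \eqref{strict}, and Proposition \ref{BP} gives $z_0\in P$. Both cases are contradictory, and the claim follows.

The function $\min\{f_+,1\}$ is a solution that lies below $1_P$ at $t=0$. By comparison, $\{f>0\}\subset P$. Finally, $-\phi^n$ solves a scheme satisfying (H1)--(H4) for the Hamiltonian $-H(t,x,-p)$. This gives the assertion on $\{f<0\}$. \qed

\subsection{Proof of Theorem \ref{T2}}

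We first recall the results on \eqref{ST} that we need. A {\it barrier} on a region $Q$ is a continuous function $U$ near $\bar Q$ with the following properties. The set $\{U=0\}$ is the common boundary of $\{U>0\}$ and $\{U<0\}$. The functions $U_\pm$ extend from $\{\pm U\ge0\}$ to functions $W^\pm$ with continuous derivatives $\p_t$, $\nabla$, $\nabla^2$, and $\alpha^\pm:=|\nabla W^\pm|>0$ on $\{U=0\}$. We denote by $b(t,\cdot)$ the signed distance to $\{U(t,\cdot)=0\}$, with the sign of $U$ and truncated at a small level. It has the regularity required in Subsection 3.1, and $\p_tb=\p_tW^+/\alpha^+$ on $\{U=0\}$.
\medskip

\noindent{\bf Definition.} {\it A barrier $U$ is a classical subsolution if, in $\bar Q$,
$$\pm(\p_t-\Delta)W^\pm\le0\ \mbox{ on }\{\pm U\ge0\},\qquad\p_tb\le\alpha^+-\alpha^-\ \mbox{ on }\{U=0\}.$$
It is a strict subsolution if these inequalities are strict. A lower semicontinuous function is a viscosity supersolution if, on every region $Q\subset\{t>0\}$, it lies above each classical subsolution that it dominates on $\p'Q$. Viscosity subsolutions are defined symmetrically.}
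\medskip

Kim and Po\v z\'ar \cite[Theorems 1.1 and 3.1]{KP} proved that continuous weak solutions are viscosity sub- and supersolutions, and that a viscosity subsolution which is strictly below a supersolution on the parabolic boundary of a bounded smooth cylinder stays below it inside. Problem \eqref{ST} has a unique bounded weak solution $u$ with $u+1+\chi$ integrable in $x$ \cite{BrC,BeC}. For small $\eta$, let $u^{(\eta)}$ be the solution with initial values $u^0+\eta$ and $\chi=1_{\{u^0+\eta>0\}}$. These temperatures are continuous up to $t=0$, with a common local modulus \cite{CE,DB}. Since $\{u^0=0\}$ is a null set, the $L^1$-stability theorem of \cite{BeC} then gives $u^{(\eta)}\to u$ locally uniformly as $\eta\to0$.

Let $\underline u(z)$ and $\overline u(z)$ be the lower and upper limits of $u^n(x)$ as $h\to0$ and $(t_n,x)\to z$. It suffices to prove $\underline u\ge u$, since $\overline u\le u$ follows in the same way after a change of signs. In Steps 1 and 2 we show that for every strict subsolution $U$ on a region $Q$,
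\begin{align}\label{cmp}
U<\underline u\mbox{ on }\p'Q,\quad U<u^0\mbox{ on }\bar Q\cap\{t=0\}\quad\Longrightarrow\quad U\le\underline u\mbox{ in }Q .
\end{align}
All assumptions are strict, so we may prolong $Q$ slightly beyond its final time. They also imply $u^n>U$ on a fixed neighborhood of $\p'Q$.
\medskip

{\bf Step 1.} {\it Ordered interfaces give ordered temperatures.} Let $A=1+\sup|\p_tW^-|$. We claim that $({\rm A}_n)$ implies
\begin{align}\label{temp}
u^n_+\ge U_+(t_n,\cdot)-A\tau,\qquad u^n_-\le U_-(t_n,\cdot)+A\tau
\end{align}
at the nodes of $Q$. Consider the first index $n$ at which one of these inequalities fails although $({\rm A}_n)$ holds. Then $n\ge1$, and the failure occurs away from $\p'Q$. We omit the index $n$.

Suppose that $U_+-u_+$ has a maximum $\eta>A\tau$ at $x$. Then $b(x)>0$, and so $\phi(x)>0$. Since $W^+\le U_+$ nearby, we have $u_+\ge W^+-\eta$ at $(t_{n-1},x)$ and at all neighbors of $x$, with equality at $x$. The ghost values obey the same bound. Indeed, if $\phi(x')\le0$ at a neighbor $x'$, then $({\rm A}_n)$ gives
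$$b(x')\le\phi(x')\le0<b(x)\le\phi(x).$$
At both nodes $W^+=\alpha b+O(h^2)$, with one constant $\alpha>0$. As $\eta\gg h^2$, we get $u_+(x)\le\alpha b(x)\le\alpha\phi(x)$, and hence
$$\hat u_+(x')\ge\alpha\phi(x')\ge\alpha b(x')\ge W^+(x')-\eta .$$
Now \eqref{GF} yields $\p_tW^+\ge\Delta W^+-o(1)$ at $(t_n,x)$, which contradicts strictness.

Suppose next that $u_--U_-$ has a maximum $\eta>A\tau$ at $x$. Then $b(x)\le\phi(x)<0$. We have $u_-\le W^-+\eta$ at the neighbors with $\phi<0$. The same holds at $(t_{n-1},x)$: either $\phi<0$ there, so that $W^-=U_-$, or $u_-=0$ and $W^-\ge-A\tau$. Let $x'$ be a neighbor with $\phi(x')\ge0$. If $b(x')\le0$, then $\hat u_-(x')\le0\le W^-(x')$. If $b(x')>0$, then $W^-=-\alpha b+O(h^2)$ at both nodes, $u_-(x)\ge\alpha|\phi(x)|$, and
$$\hat u_-(x')\le-\alpha\phi(x')\le-\alpha b(x')\le W^-(x')+\eta .$$
So \eqref{GF} yields $\p_tW^-\le\Delta W^-+o(1)$, again a contradiction. This proves \eqref{temp}.
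\medskip

{\bf Step 2.} {\it Verification of {\rm(B1)--(B3)}.} We have $\tau|R^n|\le C\tau M_h=o(h)$. The part of (B1) concerning $\phi^0$ follows from $U<u^0$. Near $\p'Q\cap\{b\ge0\}$ we have $u^n>0$, and therefore $\phi^n>0$ and $R^n\ge0$. There, each step raises a local lower bound of $\phi^n$ by $\theta_0h$, up to the level $Kh$, on a set that is smaller by one cell. So $\phi^n\ge\kappa h$ after a bounded number of steps. The first steps after $t=0$ are covered by \eqref{sat}. This proves (B1).

If $({\rm A}_n)$ holds and $b^n(x)\ge-(K+2)h$, then \eqref{temp} gives $u^n_-\le Ch$ at all nodes used in \eqref{V}. Hence $V^n(x)\ge-C$, which proves (B2).

At a flat contact, \eqref{temp} gives
$$h^{-1}u^n_+(x+hy)\ge\alpha^+\ell_+(y)-o(1),\qquad h^{-1}u^n_-(x+hy)\le\alpha^-\ell_-(y)+o(1).$$
The interpolant of $\ell_+$ lies above $\ell$, and $\ell$ attains the value $3$ on the ball $|y|\le3-\ell(0)$. The interpolant of $\ell_-$ equals $-\ell$ on cells where $\ell\le0$, and is at most $\sqrt d$ on the other cells. So it is at most $3$ on the ball $|y|\le3+\ell(0)$. Since $M_h\to\infty$, we find $\liminf V^n(x)\ge\alpha^+-\alpha^-$. By \eqref{flat}, the factors in \eqref{RS} satisfy $\liminf g^-\ge1\ge\limsup g^+$. Hence $\liminf R^n(x)\ge\alpha^+-\alpha^-$, which proves (B3).

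By Proposition \ref{BP}, $({\rm A}_n)$ holds for all $n$, and \eqref{temp} gives \eqref{cmp}.
\medskip

{\bf Step 3.} {\it Removal of strictness.} We show that
$$\underline u_\varrho(t,x):=\min_{|y|\le\varrho}\underline u(t,x+y)$$
is a viscosity supersolution for each $\varrho>0$. Let $\varphi$ be a classical subsolution on $Q$ with $\varphi\le\underline u_\varrho$ on $\p'Q$. Choose a smooth vector field $\xi$, and a smooth $\zeta\ge0$ that vanishes near $\{\varphi=0\}$, such that $\xi\cdot\nabla\varphi+\zeta\ge1$ in both phases. For $|y|<\varrho$ and $a(t)=\eta\exp(\Lambda t)$, define $U$ by
$$U\big(t,x+y+a(t)\xi(t,x)\big)=\varphi(t,x)-a(t)\zeta(t,x),$$
and let $Q'$ be the image of $Q$ under this change of variables. At corresponding points, the first and second space derivatives of $U$ and $\varphi$ differ by $O(a)$, while
$$\p_tU=\p_t\varphi-\Lambda a(\xi\cdot\nabla\varphi+\zeta)+O(a+\Lambda a^2).$$
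So, for large $\Lambda$ and then small $\eta>0$, $U$ is a strict subsolution on $Q'$, and $U\le\underline u$ on $\p'Q'$.

Now keep $Q'$ fixed and replace $a(t)$ by $a(t)+\eta'$, with $\eta'>0$ small. The function $U$ decreases strictly and remains a strict subsolution on $Q'$, so \eqref{cmp} applies. Letting $\eta'\to0$, we get $\varphi-a\zeta\le\underline u(t,x+y+a\xi)$ in $Q$. Given $(t,x)\in Q$ and $|y'|<\varrho$, choose $y=y'-a(t)\xi(t,x)$ and let $\eta\to0$. This gives $\varphi(t,x)\le\underline u(t,x+y')$. Moving $x$ slightly toward $x+y'$ and using the continuity of $\varphi$, we obtain the same for $|y'|=\varrho$. Thus $\varphi\le\underline u_\varrho$ in $Q$.
\medskip

{\bf Step 4.} {\it Identification of the limit.} Let $\Lambda=2\sup|u^0|+1$, and let $c\neq0$ satisfy $c<u^0$ on $\bar B_\varrho(x_0)$. The function
$$U=c-\Lambda\varrho^{-2}\big(|x-x_0|^2+3dt\big)$$
is a strict subsolution on $[0,T]\times B_\varrho(x_0)$ if $3d\Lambda T<|c|\varrho^2$, and it satisfies the assumptions of \eqref{cmp}. Taking $\varrho$ small, we obtain $\underline u(0,\cdot)\ge u^0$. Taking $\varrho$ large, we obtain $\liminf_{|x|\to\infty}\underline u\ge-1$, uniformly on bounded time intervals. The corresponding supersolutions show that $\limsup_{|x|\to\infty}u^{(-\eta)}\le-1-\eta$ in the same sense.

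Fix $T$ and a small $\eta>0$. For small $\varrho$, it follows that $u^{(-\eta)}<\underline u_\varrho$ on the parabolic boundary of every sufficiently wide cylinder of height $T$. By Step 3 and the comparison principle, $u^{(-\eta)}\le\underline u_\varrho\le\underline u$. Letting $\eta\to0$ completes the proof. \qed

\subsection{Proof of Theorem \ref{T4}}

Here we use explicit barriers. Their slope is $1$ where they are negative and at most $1$ elsewhere, which makes them almost subsolutions of every sweep. Define
$$\beta(a)=\begin{cases}a&(a\le0),\\ \ep(1-\exp(-a/\ep))&(a>0),\end{cases}\qquad
\omega(x)=\begin{cases}|x|&(|x|\ge\ep),\\ (|x|^2+\ep^2)/(2\ep)&(|x|<\ep),\end{cases}$$
and $\gamma_{y,\varrho}(x)=\varrho-\omega(x-y)$. The function $\beta$ is concave and less than $\ep$. Both $\log\beta'$ and $\nabla\omega$ are $\ep^{-1}$-Lipschitz. Hence, for $\gamma=\gamma_{y,\varrho}$ and $a\in\R$,
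\begin{align}\label{beta}
\nabla_h^\pm\beta(\gamma)=\beta'(\gamma)\big(\nabla\gamma+O(h/\ep)\big),\qquad\beta(\gamma)-a\beta'(\gamma)\ge\beta(\gamma-a).
\end{align}
Let $F_n=\{f(t_n,\cdot)\ge\varrho_0\}$, with $\varrho_0$ to be chosen. For a suitable $C_0=C_0(d,L)$, set
$$\tilde\varrho_n=\varrho_n-C_0\tau_n(\varrho_n+h/\ep),\qquad\varrho_{n+1}=\tilde\varrho_n-C_0(h^2/\ep)1_{\{s^n\not\equiv0\}}.$$
We prove by induction that, as long as $\varrho_n\ge\ep$,
\begin{align}\label{ind}
\phi^n\ge\beta(\gamma_{y,\varrho_n})\qquad(\forall\,y\in F_n).
\end{align}
This holds for $n=0$, because $f^0$ is $1$-Lipschitz. Assume it for $n$, and let $y\in F_{n+1}$. Since $\phi^{n+1}\ge-\ep$, only nodes with $|x-y|\le\varrho_n+\ep$ need to be considered.
\medskip

{\bf Step 1.} {\it The transport step.} We show that $\tilde\phi^n(x)\ge\beta(\gamma_{y,\tilde\varrho_n}(x))$ for $|x-y|\le\varrho_n+2\ep$. We may assume $\tau_n=\tau$. Put $q=\nabla\gamma_{y,\varrho_n}(x)$ and $C_1=L(1+L)$. There is $y'\in F_n$ with
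\begin{align}\label{via}
|y'-y|\le L\tau,\qquad q\cdot(y-y')\ge\tau H(t_n,y,q)-C_1\tau^2 .
\end{align}
Indeed, $\zeta(t,z)=q\cdot(z-y)+(t_{n+1}-t)(H(t_n,y,q)-C_1\tau)$ is a supersolution in the cone $|z-y|\le L(t_{n+1}-t)$, $t\ge t_n$. If there were no such $y'$, then $\zeta(t_n,\cdot)$ would be positive on the part of $F_n$ in the base of the cone. By compactness, $f\le\varrho_0-\mu+A\zeta_+$ on the base, for some $\mu,A>0$. The comparison principle in the cone of dependence \cite[Chapter III]{BCD} would give $f(t_{n+1},y)\le\varrho_0-\mu$, a contradiction.

For frozen $\hat H^n_x$, the transport step preserves order, since $2dL\tau\le h$. With $\gamma'=\gamma_{y',\varrho_n}(x)$, we obtain from \eqref{ind}, \eqref{beta} and \eqref{via} that
\begin{align*}
\tilde\phi^n(x)&\ge\beta(\gamma')-\tau\beta'(\gamma')\big(H(t_n,y,q)+C(\varrho_n+h/\ep)\big),\\
\gamma'&\ge\gamma_{y,\varrho_n}(x)+\tau H(t_n,y,q)-C_1\tau^2-C\tau^2/\ep .
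\end{align*}
The second inequality in \eqref{beta} now gives the assertion.
\medskip

{\bf Step 2.} {\it The sweep.} Put $\gamma=\gamma_{y,\tilde\varrho_n}$. If $s^n(x)\ge0$, we use $G^+\beta(\gamma)\le1+C\beta'(\gamma)h/\ep$. If $s^n(x)<0$, then $\gamma(x)\le0$ by Step 1. As $\tilde\varrho_n\ge\ep$, this implies $\beta'(\gamma)=|\nabla\gamma|=1$ at $x$, and so $G^-\beta(\gamma)\ge1-Ch/\ep$. In both cases,
$$S_{s^n}\tilde\phi^n\ge\beta(\gamma)-C\beta'(\gamma)h^2/\ep\ge\beta(\gamma-Ch^2/\ep)\quad\mbox{at }x.$$
Since $\beta<\ep$, truncation preserves this bound. This proves \eqref{ind} for $n+1$.
\medskip

If $C_0\tau\le1/2$, then $\varrho_n\ge\exp(-2C_0T)\varrho_0-C_0(Th+Nh^2)/\ep$ for $t_n\le T$. So $\varrho_n\ge\ep$ throughout if $\varrho_0=C(\ep+(h+Nh^2)/\ep)$ with $C$ large. For a node $x\in F_n$, \eqref{ind} with $y=x$ gives $\phi^n(x)\ge\beta(\ep/2)>0$. The other sign is symmetric. \qed

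\section{Conclusion}

The rigorous results on the devices discussed in the introduction are now as follows.
\begin{itemize}
\item[(1)] Reinitialization at the PDE level, for first-order laws of motion: Hamamuki--Ntovoris \cite{HN}.
\item[(2)] Velocity extension at the PDE level, for smooth material interfaces: Bothe--Soga \cite{BoS}.
\item[(3)] A fully discrete diffusion and redistancing scheme for mean curvature flow: Chambolle--De Gennaro--Morini \cite{CDM}.
\item[(4)] The fully discrete narrow band method with velocity extension, reinitialization and ENO or WENO differences, for first-order laws of motion and for the two-phase Stefan problem: Theorems \ref{T1} and \ref{T2}.
\end{itemize}
In (4), the law of motion enters only through conditions (B1)--(B3). The time step needs to have the sign of a monotone scheme only at flat contacts.

Several questions remain open. Theorems \ref{T1} and \ref{T2} give no rate, and they do not assert high-order accuracy, which first-order sweeps should not be expected to preserve. Their proofs do not cover a fixed ratio $\tau/h$, or high-order differences inside the sweeps. The counterexample in Proposition \ref{P3} uses a nonconvex Hamiltonian, and it leaves open whether ENO schemes with the smoothed sign function converge for $H=v\cdot p$ or $H=-V|p|$. Finally, the convergence of the computed normals and curvatures, which is needed for flows with surface tension, is not addressed here.

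\appendix
\section*{Appendix}

We prove Lemma \ref{L1}. All the operators are bounded on bounded sets, and adding an affine function to the data adds its slope to $\mathcal D^\pm$. So we may assume $\ell=0$. We treat $u\ge0$; the case $u\le0$ is identical with reversed signs. For first-order differences, the assertion follows from $u_0=0$.
\medskip

{\it Minmod differences.} With $c_i=u_{i+1}-2u_i+u_{i-1}$, these are
$$\mathcal D^-=u_0-u_{-1}+\tfrac12{\rm mm}(c_{-1},c_0),\qquad\mathcal D^+=u_1-u_0-\tfrac12{\rm mm}(c_0,c_1),$$
where ${\rm mm}(a,a')$ is the median of $a$, $a'$ and $0$. They are continuous. If $u$ vanishes on the left half, then $\mathcal D^-=0$. If $u$ vanishes on the right half, then $c_0=u_{-1}$ and $\mathcal D^-\le-u_{-1}/2\le0$. The bound for $\mathcal D^+$ follows by reflection.
\medskip

{\it ENO differences.} Start from the stencil $\{-1,0\}$ for $\mathcal D^-$ and from $\{0,1\}$ for $\mathcal D^+$. Add the left or the right adjacent point, whichever gives the smaller modulus of the highest divided difference, with ties resolved to the right. Stop at $r+1$ points, and differentiate the interpolation polynomial at $0$. The sign property \cite[Theorem 1.1]{FMT} states that $c_0\ge0$ implies $\mathcal D^-\le\mathcal D^+$, and that $c_0\le0$ implies $\mathcal D^-\ge\mathcal D^+$.

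Let $u$ vanish on the right half. If $u$ vanishes on the current stencil, then the divided difference of $u^h$ for the right extension tends to $0$. So does the selected one, and therefore $u$ vanishes on the next stencil. By induction, $\mathcal D^+(u^h)\to0$. If $u_{-1}=0$, the same argument gives $\mathcal D^-(u^h)\to0$. If $u_{-1}>0$, then $c_0>0$ for small $h$, and the sign property gives $\limsup\mathcal D^-(u^h)\le0$. The left half is treated in the same way.
\medskip

{\it WENO differences.} By reflection, it suffices to consider $\mathcal D_h^-$. With $v_i=u_{i-3}-u_{i-4}$, $1\le i\le5$, set
\begin{align*}
q_1&=\tfrac16(2v_1-7v_2+11v_3),&\beta_1&=\tfrac{13}{12}(v_1-2v_2+v_3)^2+\tfrac14(v_1-4v_2+3v_3)^2,\\
q_2&=\tfrac16(-v_2+5v_3+2v_4),&\beta_2&=\tfrac{13}{12}(v_2-2v_3+v_4)^2+\tfrac14(v_4-v_2)^2,\\
q_3&=\tfrac16(2v_3+5v_4-v_5),&\beta_3&=\tfrac{13}{12}(v_3-2v_4+v_5)^2+\tfrac14(3v_3-4v_4+v_5)^2 .
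\end{align*}
Then $\mathcal D^-_h$ is the mean of $q_1,q_2,q_3$ with weights proportional to $(\beta_1+\ep_h)^{-2}$, $6(\beta_2+\ep_h)^{-2}$ and $3(\beta_3+\ep_h)^{-2}$, where $0<\ep_h\to0$. We evaluate these quantities at the limit $u$.

If $\beta_i=0$, then $q_i=v_3$. So if some $\beta_i$ vanishes, $\mathcal D^-_h(u^h)\to v_3=-u_{-1}\le0$. This includes the case where $u$ vanishes on the left half. In the remaining case, all $\beta_i$ are positive, $v_4=v_5=0$ and $v_3<0$. By scaling, we may assume $v_3=-1$, so that $q_3=-1/3$ and $\beta_3=10/3$. We have
\begin{align*}
q_1-v_3&=\tfrac1{12}(v_1-2v_2+v_3)+\tfrac14(v_1-4v_2+3v_3),\\
q_2-v_3&=\tfrac1{12}(v_2-2v_3+v_4)+\tfrac14(v_4-v_2).
\end{align*}
The Cauchy--Schwarz inequality gives $(1+q_i)^2\le\frac{10}{39}\beta_i\le\beta_i/\beta_3$ for $i=1,2$. Since $q/(1+q)^4\le27/256$ for $q\ge0$, we obtain
$$\frac{q_1}{\beta_1^2}+\frac{6q_2}{\beta_2^2}+\frac{3q_3}{\beta_3^2}\le\frac1{\beta_3^2}\Big(7\cdot\frac{27}{256}-1\Big)<0 .$$
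Hence $\lim\mathcal D_h^-(u^h)<0$, and Lemma \ref{L1} is proved. \qed

\end{document}
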